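\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, enumerate, hyperref}
\usepackage[text={6.5in,9in},centering,letterpaper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{hypK}{Hypothesis (K)}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Ax{\mathcal{A}}
\def\Orb{\mathcal{O}}
\def\del{\partial}
\def\Int{\operatorname{int}}

\begin{document}
\title{Two-knot exteriors and smooth structures on the four-torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The exterior of a two-knot with infinite cyclic group is homeomorphic to
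$S^1\times B^3$, so it can be substituted for the neighborhood of a loop in a
four-manifold. Knots of this kind whose complement is not diffeomorphic to
$S^1\times\R^3$ have recently been announced. Assuming that one such knot exists,
we prove that the four-torus has infinitely many smooth structures. We obtain the
same conclusion for all closed flat or negatively curved four-manifolds, for
oriented surface bundles over surfaces of positive genus, and for products of a
circle with an orientable aspherical three-manifold.
\end{abstract}
\maketitle

\section{Introduction}

Gauge theory, combined with constructions such as knot surgery \cite{FS}, shows
that many closed four-manifolds carry infinitely many smooth structures. It is a
long-standing problem whether every smoothable closed four-manifold does. The
torus $T^4$, products of surfaces and hyperbolic manifolds are basic test cases.
For them, the usual surgeries tend to change the fundamental group, and hence the
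homeomorphism type.

The first exotic pairs of closed aspherical four-manifolds were found by Davis,
Hayden, Huang, Ruberman and Sunukjian \cite{DHHRS}. Their examples come from the
reflection group trick, and are told apart in infinite covers. More recently,
OpenAI announced exotic four-spheres \cite{O1}, and exotic four-tori are among the
consequences drawn in \cite{Cond}. Starting from the announced spheres, Akhmedov
and Park \cite{AP} obtain infinite families on $\#^g(S^1\times S^3)$ and on
$S^1\times L(p,q)$. They recover a homotopy sphere summand by surgery on circles,
a method suited to virtually free fundamental groups. We know of no earlier
infinite family on $T^4$, even granting these announcements.

In this paper we construct such a family from a single knotted sphere. Our input
is the following statement.

\begin{hypK}
There is a smoothly embedded two-sphere $K\subset S^4$ such that
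$\pi_1(S^4\setminus K)\cong\Z$, but $S^4\setminus K$ is not diffeomorphic to
$S^1\times\R^3$.
\end{hypK}

This was announced by OpenAI \cite[Theorems 1.1 and 1.2]{O2}. We use it in the
form recorded by Niu \cite[(1.1)]{Niu}. We have not verified its proof, and our
results on smooth structures are conditional on it. No other property of $K$ will
be needed.

\begin{theorem}\label{Thm:torus}
Assume (K). Then $T^4$ admits infinitely many pairwise non-diffeomorphic smooth
structures.
\end{theorem}

The proof uses only a few properties of the covering spaces of $T^4$, which are
listed in Theorem~\ref{thm:criterion}. By checking them in other cases, we get the
following.

\begin{theorem}\label{Thm:main}
Assume (K). Let $M$ be a closed smooth four-manifold of one of the following
kinds:
\begin{enumerate}[(a)]
\item a flat manifold;
\item an oriented surface bundle, with fiber of any genus, over an oriented
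surface of positive genus;
\item a product $S^1\times Y$, where $Y$ is an orientable aspherical
three-manifold;
\item a manifold of negative sectional curvature.
\end{enumerate}
Then $M$ admits infinitely many pairwise non-diffeomorphic smooth structures.
\end{theorem}

Part (b) includes $S^2\times T^2$, the other minimal irrational ruled surfaces,
and all Kodaira fibrations. Part (d) includes all closed real and complex
hyperbolic four-manifolds.

The smooth structures are obtained by replacing neighborhoods of loops in $M$ with
a two-knot exterior $E$ derived from $K$. Niu \cite{Niu} used this operation,
along words in a free group, to produce exotic Brunnian links. In higher
dimensions, Farrell and Jones \cite{FJ} changed smooth structures along closed
geodesics. Our task is to distinguish infinitely many of the resulting manifolds
without having any invariant of $K$ at our disposal.

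We do this by asking whether every compact subset of the infinite cyclic cover of
$E$ embeds in $S^4$. If so, we replace loops in oppositely oriented pairs, and
show that the directions of these loops can be read off from the new smooth
structure. If not, we replace a single loop that winds many times, and show that
the smooth structure limits the number of windings. Either answer produces an
infinite family.

For part (d) we need the following geometric fact, which does not depend on (K).

\begin{theorem}\label{Thm:cover}
Let $M$ be a closed negatively curved four-manifold, and let
$\gamma\in\pi_1(M)$ be non-trivial and orientation-preserving. For all large
$\ell$, the cover of $M$ associated to the normal closure of $\gamma^\ell$ is an
increasing union of compact orientable one-handlebodies.
\end{theorem}

The freeness of this normal closure is due to Gromov and Delzant \cite{Gro, Del}.
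Here we need to control the smooth topology of the cover as well.

\begin{remark}
We do not determine which of the two answers holds for the announced knots. Thus,
we write down two sequences of smooth structures on $M$, and prove that at least
one of them contains infinitely many diffeomorphism types.
\end{remark}

Our argument does not cover all aspherical manifolds (see
Section~\ref{sec:compare}), so we ask:

\begin{question}
Does every closed aspherical smooth four-manifold admit infinitely many smooth
structures?
\end{question}

\medskip
{\bf Organization of the paper.} Section~\ref{sec:prelim} sets up the replacement
operation and constructs $E$. Section~\ref{sec:covers} treats the two cases
described above, and proves Theorem~\ref{Thm:torus}.
Theorems~\ref{Thm:main} and~\ref{Thm:cover} are proved in
Section~\ref{sec:applications}.

\medskip
{\bf Conventions.} Manifolds are connected, and embeddings are smooth. Neither
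embeddings nor diffeomorphisms are required to preserve orientations. An embedding
is {\em essential} if it induces a non-trivial map on fundamental groups. For a
subgroup $G\leq\pi_1(M)$, the associated cover is denoted $M_G$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Tubes}
Let $H=S^1\times B^3$, where $S^1=\R/\Z$. We have the diffeomorphism
$$\tau\colon H\to H,\qquad \tau(t,x)=(t,R_tx),$$
where $R_t$ is the rotation by $2\pi t$ about a fixed axis. It exchanges the two
spin structures on $H$.

A {\em tube} in a four-manifold $W$ is an embedding $j\colon H\to\Int W$. Its
{\em core} is the loop $j|_{S^1\times\{0\}}$. Any finite collection of
orientation-preserving elements of $\pi_1(W)$ can be represented, up to
conjugacy, by the cores of disjoint tubes.

\begin{lemma}\label{lem:isotopy}
Let $j$ and $j'$ be orientation-preserving tubes in an oriented four-manifold,
with freely homotopic cores. Then $j'$ is ambient isotopic to $j$ or to $j\tau$.
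\end{lemma}

\begin{proof}
By general position the cores are isotopic. By the uniqueness of tubular
neighborhoods, we can then arrange that $j'(t,x)=j(t,A_tx)$ for a loop $A_t$ in
$SO(3)$. The group $\pi_1(SO(3))=\Z/2$ is generated by $R_t$.
\end{proof}

We let $j_0\colon H\to S^4$ be the tube coming from the standard decomposition
$S^4=H\cup(D^2\times S^2)$. By the lemma, any tube in $S^4$ is taken to $j_0$ or
$j_0\tau$ by a diffeomorphism of $S^4$.

\subsection{Insertions and covers}\label{sec:insertions}
A {\em tube structure} is a smooth structure $E$ on the topological manifold $H$
that agrees with the standard one near $\del H$. Given disjoint tubes
$j_1,\dots,j_n$ in $W$, we transport $E$ to their images and keep the given smooth
structure elsewhere. The result is a new smooth structure on the same topological
manifold. We denote it by
$$W(E;j_1,\dots,j_n),$$
and say that it is obtained by {\em inserting} $E$ along the tubes. Its
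diffeomorphism type is unchanged if we move the tubes by a diffeomorphism of $W$.

For $d\geq1$, let $E_d$ be the lift of $E$ to $H_d=(\R/d\Z)\times B^3$. Let
$E_\infty$ be its lift to $H_\infty=\R\times B^3$; this is invariant under integer
translations. We can insert these structures along any locally finite family of
disjoint proper embeddings of the $H_d$, for $1\leq d\leq\infty$.

Such insertions appear in covers. Suppose that $j$ represents
$\gamma\in\pi_1(M)$, and let $G\leq\pi_1(M)$. Each component of the preimage of
$j(H)$ in $M_G$ corresponds to a conjugate $\gamma'$ of $\gamma$. It is a copy of
$H_d$, where $d$ is the least positive integer with $(\gamma')^d\in G$, or
$d=\infty$ if there is none. We call $d$ the {\em degree} of the component. The
cover $M(E;j)_G$ is obtained from $M_G$ by inserting $E_d$ along each component of
degree $d$.

We borrow a term from the theory of exotic $\R^4$'s; cf.\ \cite[Section 9.4]{GS}.

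\begin{definition}
A four-manifold without boundary is {\em small} if each of its compact subsets has
an open neighborhood that embeds in $S^4$. Otherwise, it is {\em large}.
\end{definition}

Open subsets of small manifolds are small.

\subsection{Two-knot exteriors}
We will use the following case of a theorem of Niu.

\begin{theorem}[{\cite[Theorem 2.1]{Niu}}]\label{thm:Niu}
Let $A$ be a compact smooth four-manifold with $\del A\cong S^1\times S^2$, such
that $\pi_1(\del A)\to\pi_1(A)$ is an isomorphism. If $A$ has an essential
embedding in $S^1\times S^3$, then $\Int A$ is diffeomorphic to $S^1\times\R^3$.
\end{theorem}

Inserting the exterior of $K$ along a tube in $S^4$ gives either $S^4$ or the
Gluck twist on $K$, depending on the framing. We remove this ambiguity by winding
twice.

\begin{proposition}\label{prop:E}
Assume (K). There is a tube structure $E$ such that:
\begin{enumerate}[(a)]
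\item $E$ has no essential embedding in $S^1\times S^3$;
\item for any disjoint tubes $j_1,\dots,j_n$ in $S^4$, the manifold
$S^4(E;j_1,\dots,j_n)$ is diffeomorphic to $S^4$.
\end{enumerate}
\end{proposition}

\begin{proof}
Identify a tubular neighborhood of $K$ with $D^2\times S^2$, and let $E^0$ be the
exterior. Then $\del E^0=\del H$. The knot is topologically unknotted
\cite[Theorem 11.7A]{FQ}, so $E^0$ is homeomorphic to $H$ by the uniqueness of
normal bundles \cite[Section 9.3]{FQ}. Every homeomorphism of $\del H$ is isotopic
to a product of $\tau$ and reflections in the two factors \cite{Glu}, and hence
extends over $H$. Thus we can choose the homeomorphism $E^0\to H$ to be the
identity on the boundary. After adding collars, $E^0$ becomes a tube structure
with
$$S^4(E^0;j_0)\cong S^4.$$
By (K) and Theorem~\ref{thm:Niu}, $E^0$ has no essential embedding in
$S^1\times S^3$.

Choose an orientation-preserving tube $k$ in $H$ whose core represents twice the
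generator. By Lemma~\ref{lem:isotopy}, after replacing $k$ with $k\tau$ if
necessary, $j_0k$ is isotopic to $j_0$. Set
$$E=H(E^0;k).$$
An essential embedding of $E$ in $S^1\times S^3$ would restrict to one of $E^0$.
This proves (a).

Next, we claim that $\tau k$ is isotopic to $k$. By Lemma~\ref{lem:isotopy}, it is
isotopic to $k$ or to $k\tau$. Let $\mathfrak{s}$ be a spin structure on $H$.
Since $k^*$ vanishes on $H^1(H;\Z/2)$, we have
$(\tau k)^*\mathfrak{s}=k^*\mathfrak{s}$. On the other hand,
$(k\tau)^*\mathfrak{s}\neq k^*\mathfrak{s}$. The claim follows.

Consequently, if $j$ is $j_0$ or $j_0\tau$, then $jk$ is isotopic to $j_0$, and
$$S^4(E;j)=S^4(E^0;jk)\cong S^4.$$
This proves (b) for one tube. In general, we insert along $j_1$ and identify the
result with $S^4$. The other tubes are still tubes there, so we can proceed by
induction.
\end{proof}

\section{Small and large covers}\label{sec:covers}

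In this section we assume (K), and fix $E$ as in Proposition~\ref{prop:E}. We also
fix a closed smooth four-manifold $M$, and write $\Gamma=\pi_1(M)$.

\subsection{Doubled tubes}
Choose disjoint embeddings $\beta_\pm\colon B^3\to\Int B^3$, with $\beta_+$
preserving the orientation and $\beta_-$ reversing it. The formulas
\begin{equation}\label{eq:strands}
k_+(t,x)=(t,\beta_+(x)),\qquad k_-(t,x)=(-t,\beta_-(x))
\end{equation}
define two orientation-preserving tubes in $H$, running in opposite directions.
Consider the tube structure
$$F=H(E;k_+,k_-).$$
Its cover $F_\infty$ is obtained from $\R\times B^3$ by inserting $E_\infty$ along
two strands. These are given by \eqref{eq:strands} with $t\in\R$, and we still
denote them by $k_\pm$.

The reason for doubling is that long segments of the two strands can be joined
into one null-homotopic loop.

\begin{lemma}\label{lem:segment}
Suppose that $\Int E_\infty$ is small. For every integer $a>0$, the subset
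$(-a,a)\times B^3$ of $F_\infty$ embeds in the standard $\R\times B^3$, by a map
that is the identity near $(-a,a)\times\del B^3$.
\end{lemma}

\begin{proof}
Let $s=2a+2$. Join the segments $k_\pm([-a,a]\times B^3)$ by two U-turns, lying on
either side of the slab $[-a,a]\times B^3$. Since both $k_\pm$ preserve the
orientation, this gives an embedding $k\colon H_{2s}\to\R\times\Int B^3$ with
$$k(t,x)=k_+(t,x)\ \text{ for } |t|\leq a,\qquad
k(t,x)=k_-(t-s,x)\ \text{ for } |t-s|\leq a.$$
We view $\R\times B^3$ as a subset of $\R^4\subset S^4$.

Let us cut this loop open along the three-ball $D=k(\{-a-1\}\times B^3)$, which
is disjoint from the slab. Choose a diffeomorphism
$\lambda\colon\R\to(-a-1,3a+3)$ that is the identity on $[-a,3a+2]$. Then
$J(t,x)=k(\lambda(t),x)$ is a proper embedding of $H_\infty$ in $S^4\setminus D$.
Let $P$ be the result of inserting $E_\infty$ along $J$. Because $s$ is an
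integer, $P$ and $F_\infty$ induce the same smooth structure on
$(-a,a)\times B^3$.

The exterior of $k$ in $S^4$ is $D^2\times S^2$, and by Lemma~\ref{lem:isotopy} we
can arrange that $\del D=\{q\}\times S^2$ for a point $q\in\del D^2$. Thus $P$ is
the union of $E_\infty$ and
$$(D^2\setminus\{q\})\times S^2\cong[0,\infty)\times\R\times S^2,$$
glued along their boundaries. The second piece is an open collar. Hence
$P\cong\Int E_\infty$, and $P$ is small.

Choose a smooth closed four-ball $\Omega\subset\R\times\Int B^3$ that contains the
image of $k$ in its interior. Let $\Omega^*=S^4\setminus\Int\Omega$ be the
complementary ball. The set
$$\Omega^*\cup([-a,a]\times B^3)$$
is compact in $P$, so a neighborhood of it admits an embedding $g$ in $S^4$. The
smooth structure of $P$ is standard near $\Omega^*$. By the disk theorem, after
composing with a diffeomorphism of $S^4$, we may assume that $g$ is the identity
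near $\Omega^*$. Being injective, $g$ then takes points of $\Omega$ to points of
$\Omega$. Its restriction to $(-a,a)\times B^3$ is the desired embedding.
\end{proof}

\begin{corollary}\label{cor:lines}
Suppose that $\Int E_\infty$ is small. Let $U'$ be obtained from a four-manifold
$U$ by inserting $F_\infty$ along a locally finite family of disjoint proper
embeddings $J_i\colon H_\infty\to U$. Then every compact subset of $U'$ has a
neighborhood that embeds in $U$, by a map homotopic to the inclusion of the
underlying topological spaces.
\end{corollary}

\begin{proof}
The compact set meets only finitely many of the $J_i(H_\infty)$. For large $a$, it
meets each of them within $J_i((-a,a)\times B^3)$. Delete from $U'$ the rest of
these sets $J_i(H_\infty)$, together with all the others. What remains is an open
neighborhood of the compact set. On it, use the embedding from
Lemma~\ref{lem:segment} inside each $J_i((-a,a)\times B^3)$, and the identity
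elsewhere. The result is an embedding in $U$. Straight lines in $\R\times B^3$
give a homotopy to the inclusion.
\end{proof}

\subsection{The small case}
Two elements of infinite order in a group are called {\em commensurable} if a
non-zero power of one is conjugate to a non-zero power of the other. This is an
equivalence relation. Consider the following conditions on $M$:
\begin{enumerate}
\item[(A1)] $\Gamma$ has infinitely many commensurability classes;
\item[(A2)] for every orientation-preserving $\delta\in\Gamma$ of infinite order,
the cover $M_{\langle\delta\rangle}$ has an essential embedding in
$S^1\times S^3$.
\end{enumerate}

\begin{definition}
For a smooth four-manifold $W$, let $\nu(W)$ be the number of commensurability
classes in $\pi_1(W)$ that contain the image of a generator of $\pi_1(E)$ under
some embedding $E\to W$.
\end{definition}

The number $\nu(W)$, which may be infinite, is a diffeomorphism invariant.

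\begin{proposition}\label{prop:small}
Suppose that $\Int E_\infty$ is small and that $M$ satisfies (A2). Let
$j_1,\dots,j_n$ be disjoint tubes in $M$ representing pairwise non-commensurable
elements $\gamma_1,\dots,\gamma_n$ of infinite order. Then
$$\nu\bigl(M(F;j_1,\dots,j_n)\bigr)=n.$$
\end{proposition}

\begin{proof}
Write $M'=M(F;j_1,\dots,j_n)$. The maps $j_ik_+$ are embeddings of $E$ in $M'$
representing the $\gamma_i$. Therefore, $\nu(M')\geq n$.

Suppose that an embedding $E\to M'$ represents an element $\delta$ of infinite
order that is not commensurable with any $\gamma_i$. Since $E$ is orientable,
$\delta$ preserves the orientation. The embedding lifts to an embedding
$E\to M'_{\langle\delta\rangle}$ that induces an isomorphism on $\pi_1$.

No non-zero power of a conjugate of $\gamma_i$ lies in $\langle\delta\rangle$.
Hence, all the components of the preimages of the tubes have infinite degree. By
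Corollary~\ref{cor:lines}, $E$ embeds in $M_{\langle\delta\rangle}$, again
inducing an isomorphism on $\pi_1$. Composing with the embedding from (A2), we
contradict Proposition~\ref{prop:E}(a).
\end{proof}

\subsection{The large case}
Let $\gamma\in\Gamma$ be an orientation-preserving element of infinite order, and
let $G_k$ be the normal closure of $\gamma^{k!}$. Consider the following
conditions on $\gamma$:
\begin{enumerate}
\item[(B1)] the cover $M_{G_k}$ is small for all large $k$;
\item[(B2)] for each $m\geq1$, there are only finitely many $k$ such that some
automorphism of $\Gamma$ takes $\gamma^m$ into $G_k$.
\end{enumerate}
Let $M^{(k)}$ be obtained from $M$ by inserting $E$ along a tube that represents
$\gamma^{k!}$.

\begin{proposition}\label{prop:large}
Suppose that $\Int E_\infty$ is large and that $\gamma$ satisfies (B1) and (B2).
Then each diffeomorphism type occurs only finitely many times among the $M^{(k)}$.
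\end{proposition}

\begin{proof}
We begin by showing that if $M_{G_k}$ is small, then so is $M^{(k)}_{G_k}$. The
group $G_k$ contains every conjugate of $\gamma^{k!}$, so all the lifts of the
tube have degree one. Enlarge a given compact subset of $M_{G_k}$ to a compact set
$C$ that contains each lifted tube that it meets. Choose a neighborhood $O$ of $C$
that embeds in $S^4$ and misses the other lifted tubes. With its new smooth
structure, $O$ embeds in a manifold obtained from $S^4$ by inserting $E$ along
finitely many disjoint tubes. That manifold is $S^4$, by
Proposition~\ref{prop:E}(b).

Next, since $\Int E_\infty$ is large, so is its open subset
$(-a,a)\times\Int B^3$ for some integer $a$. This subset embeds in $E_d$ whenever
$2a\leq d\leq\infty$. Therefore, a small manifold can contain $\Int E_d$ only when
$d<2a$.

Now fix $i$. Suppose that $k$ is large enough for (B1), and that there is a
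diffeomorphism $M^{(i)}\to M^{(k)}$. Let $\alpha$ be an automorphism of $\Gamma$
that it induces. The cover of $M^{(i)}$ associated to $\alpha^{-1}(G_k)$ is
diffeomorphic to $M^{(k)}_{G_k}$, so it is small. It contains $E_d$, where $d$ is
the order of $\gamma^{i!}$ in $\Gamma/\alpha^{-1}(G_k)$. Hence $d<2a$, and
$$\alpha(\gamma^m)\in G_k\qquad\text{for } m=i!\,(2a)!.$$
The number $m$ does not depend on $k$. By (B2), there are only finitely many such
$k$.
\end{proof}

Condition (B2) can often be checked in finite quotients.

\begin{lemma}\label{lem:finite}
Suppose that, for each $m\geq1$, the element $\gamma^m$ is non-trivial in some
finite quotient of $\Gamma$. Then (B2) holds.
\end{lemma}

\begin{proof}
Let $q\colon\Gamma\to Q$ be a finite quotient with $q(\gamma^m)\neq1$, and let
$k\geq|Q|$. For any automorphism $\alpha$, the homomorphism $q\alpha^{-1}$ kills
$\gamma^{k!}$, and hence $G_k$. It does not kill $\alpha(\gamma^m)$.
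\end{proof}

\subsection{A general criterion}
Putting the two cases together, we obtain a statement whose hypotheses on $M$ do
not involve $E$.

\begin{theorem}\label{thm:criterion}
Assume (K). Let $M$ be a closed smooth four-manifold satisfying (A1) and (A2).
Suppose that some orientation-preserving element $\gamma\in\pi_1(M)$ of infinite
order satisfies (B1) and (B2). Then $M$ admits infinitely many pairwise
non-diffeomorphic smooth structures.
\end{theorem}

\begin{proof}
Suppose that $\Int E_\infty$ is small. By taking squares, we see that every
commensurability class contains an orientation-preserving element. Thus (A1) and
Proposition~\ref{prop:small} give a smooth structure with $\nu=n$ for every
$n\geq1$. If $\Int E_\infty$ is large, we apply Proposition~\ref{prop:large}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:torus}]
The commensurability classes in $\Z^4$ correspond to the lines in $\Q^4$, so (A1)
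holds. The cover of $T^4$ associated to any infinite cyclic subgroup is
$S^1\times\R^3$. This gives (A2), as well as (B1) for any non-zero $\gamma$.
Condition (B2) follows from Lemma~\ref{lem:finite}.
\end{proof}

\begin{example}
For $T^4$, the two sequences can be chosen as follows. In the first, we insert $F$
along $n$ loops in the classes $(1,i,0,0)$, for $i=1,\dots,n$. In the second, we
insert $E$ along one loop in the class $(k!,0,0,0)$.
\end{example}

\section{Applications}\label{sec:applications}

We now verify the conditions of Theorem~\ref{thm:criterion} for the manifolds in
Theorem~\ref{Thm:main}. These verifications do not use (K).

\subsection{Flat manifolds}

\begin{lemma}\label{lem:npc}
A closed four-manifold of non-positive sectional curvature satisfies (A2).
\end{lemma}

\begin{proof}
A non-trivial element $\delta$ translates a geodesic line in the universal cover.
The normal exponential map of this line is a $\delta$-equivariant diffeomorphism.
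Hence $M_{\langle\delta\rangle}$ is a vector bundle of rank three over a circle.
If $\delta$ preserves the orientation, this bundle is $S^1\times\R^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:main}(a)]
Let $\Lambda\cong\Z^4$ be the subgroup of translations in $\Gamma$. Two non-zero
elements of $\Lambda$ are commensurable only if the lines they span lie in the
same orbit of the finite holonomy group. This gives (A1), and
Lemma~\ref{lem:npc} gives (A2).

Hiss and Szczepa\'nski \cite{HS} proved that the holonomy representation of a
closed flat manifold of dimension at least two is reducible over $\Q$. Choose a
non-zero $\gamma\in\Lambda$ in a proper invariant subspace of $\Lambda\otimes\Q$.
Then $G_k$ is a group of translations of some rank $r\leq3$, so
$$M_{G_k}\cong T^r\times\R^{4-r}.$$
This manifold embeds in $\R^4$. (For $r=3$, take a collar of the boundary of
$T^2\times D^2\subset\R^4$.) Thus (B1) holds. The finite quotients
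$\Gamma/n\Lambda$ give (B2), by Lemma~\ref{lem:finite}.
\end{proof}

\subsection{Surface bundles}

\begin{proof}[Proof of Theorem~\ref{Thm:main}(b)]
Let $S$ be the fiber and $B$ the base. Since $B$ is aspherical, we have an exact
sequence
$$1\to\pi_1(S)\to\Gamma\to\pi_1(B)\to1.$$
Commensurable elements have proportional images in $H_1(B;\Q)$, which has
dimension at least two. This gives (A1).

If $1\neq\delta\in\pi_1(S)$, then
$M_{\langle\delta\rangle}\cong S_{\langle\delta\rangle}\times\R^2\cong
S^1\times\R^3$. If $\delta\notin\pi_1(S)$, then $M_{\langle\delta\rangle}$ is an
oriented bundle over an open annulus, whose fiber is the universal cover
$\widetilde S$. Orientation-preserving diffeomorphisms of $\R^2$ and of $S^2$ are
isotopic to the identity, so
$$M_{\langle\delta\rangle}\cong S^1\times(\R\times\widetilde S).$$
Since $\R\times\widetilde S$ embeds in $S^3$, we get (A2).

Suppose that $S$ has positive genus, and choose $1\neq\gamma\in\pi_1(S)$. Then
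$G_k\leq\pi_1(S)$, and $M_{G_k}\cong S_{G_k}\times\R^2$. The product of a compact
orientable surface with $\R^2$ embeds in $\R^4$, which gives (B1).

To check (B2), fix $m$. Choose a characteristic subgroup $N\leq\pi_1(S)$ of finite
index that does not contain $\gamma^m$. Then $Q=\pi_1(S)/N$ is a finite normal
subgroup of $\Gamma/N$. Its centralizer has finite index, and is a central
extension of an oriented surface group by a finite abelian group. This extension
splits over any finite cover of the surface whose degree is a multiple of $|Q|$.
Hence $\Gamma/N$ has a subgroup of finite index that meets $Q$ trivially. The
quotient by the normal core of that subgroup detects $\gamma^m$, so
Lemma~\ref{lem:finite} applies.

Finally, suppose that $S=S^2$, so that $\Gamma=\pi_1(B)$. Let $\gamma$ be the
class of a non-separating simple closed curve. Its powers are detected in finite
quotients of $H_1(B;\Z)$, which gives (B2). The group $G_k$ has infinite index.
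The preimage of the curve in the open surface $B_{G_k}$ consists of disjoint
simple closed curves. These span $H_1(B_{G_k};\Z)$, because the conjugates of
$\gamma^{k!}$ generate $G_k$. The intersection form of $B_{G_k}$ therefore
vanishes, and every compact subsurface is planar. Over such a subsurface the
sphere bundle is trivial, so it embeds in $\R^2\times S^2\subset S^4$. This gives
(B1).
\end{proof}

\subsection{Products with a circle}
We need two facts about a closed orientable aspherical three-manifold $Y$. First,
as a consequence of geometrization and tameness, any cover of $Y$ with finitely
generated fundamental group is the interior of a compact manifold; see
\cite[Section 9]{Can}. In particular, the universal cover is $\R^3$, and any cover
with fundamental group $\Z$ is $S^1\times\R^2$. Second, if $1\neq y\in\pi_1(Y)$
and $y^p$ is conjugate to $y^q$, then $|p|=|q|$; see \cite{Sha}.

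\begin{proof}[Proof of Theorem~\ref{Thm:main}(c)]
We have $\Gamma=\Z\times\pi_1(Y)$. For a fixed $y\neq1$, the second fact shows
that the elements $(a,y)$, for $a\geq1$, are pairwise non-commensurable. This
gives (A1).

Let $\delta=(a,y)$ be any non-trivial element. If $a=0$, then
$M_{\langle\delta\rangle}=\R\times Y_{\langle y\rangle}$. If $a\neq0$, then
$M_{\langle\delta\rangle}$ is the mapping torus of an orientation-preserving
diffeomorphism of $\R^3$, and such a diffeomorphism is isotopic to the identity.
In both cases the cover is $S^1\times\R^3$. This gives (A2), and also (B1) for the
central generator $\gamma$ of the factor $\Z$. Lemma~\ref{lem:finite} gives (B2).
\end{proof}

\subsection{Negative curvature}
Let $M$ be closed and negatively curved, with universal cover $X$. Fix a
non-trivial, orientation-preserving $\gamma\in\Gamma$. Let $\Ax$ be the set of
$\Gamma$-translates of its axis. For $A\in\Ax$, let $\pi_A\colon X\to A$ be the
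nearest point projection, and write
$$d_A(x,y)=d(\pi_A(x),\pi_A(y))\leq d(x,y).$$
We use two standard properties of negatively curved spaces:
\begin{itemize}
\item There is a constant $\theta$ such that, whenever $d_A(x,y)\geq\theta$, the
segment $[x,y]$ passes within $\theta$ of both $\pi_A(x)$ and $\pi_A(y)$, and
\begin{equation}\label{eq:proj}
d(x,y)\geq d(x,A)+d_A(x,y)+d(y,A)-\theta.
\end{equation}
\item For each $r$, the intersection of the $r$-neighborhoods of two distinct
lines in $\Ax$ has diameter bounded in terms of $r$.
\end{itemize}

Let $G$ be the normal closure of $\gamma^\ell$, and let $L$ be the translation
length of $\gamma^\ell$. Each $A\in\Ax$ is translated by $L$ by some element of
$G$. We need the following form of Greendlinger's lemma.

\begin{theorem}[Ol'shanskii]\label{thm:Green}
For all large $\ell$, the following holds. If $1\neq g\in G$ and $x\in X$, then
$d_A(x,gx)\geq 3L/4$ for some $A\in\Ax$.
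\end{theorem}

This is \cite[Lemmas 4.1 and 6.6]{Ol}, transferred from a Cayley graph to $X$.
Those lemmas say that, for large $\ell$, a geodesic word for a non-trivial element
of $G$ follows a subword of a cyclic shift of $\gamma^{\pm\ell}$, within a
distance independent of $\ell$. The subword can be required to make up any fixed
fraction less than one of the whole. The statement above then follows from
cocompactness and the stability of quasi-geodesics.

In particular, every non-trivial element of $G$ moves every point by at least
$3L/4$.

\begin{proof}[Proof of Theorem~\ref{Thm:cover}]
Fix an orbit $\Orb\subset X$ of $G$. Write $d_p=d(\,\cdot\,,p)$, and set
$$f=\min_{p\in\Orb}d_p.$$
This descends to the distance function from a point of $X/G$. Following Grove and
Shiohama \cite{GrSh}, call $z\notin\Orb$ {\em critical} if there is no tangent
vector at $z$ along which $d_p$ has negative derivative for all the points
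$p\in\Orb$ nearest to $z$. We will modify $f$ near its critical points to get a
Morse function with critical points of index at most one. Throughout, $\ell$ is
large. We write $o(1)$ for quantities that tend to zero as $\ell\to\infty$,
uniformly in all choices.

\smallskip
{\em Step 1: Each critical point lies near an axis.} Let $z$ be critical. Call
$p\in\Orb$ {\em near} if $d(z,p)\leq f(z)+2$. We claim that every near point $p$
and every $A\in\Ax$ satisfy
\begin{equation}\label{eq:half}
d_A(z,p)\leq(L+\theta+2)/2.
\end{equation}
Indeed, suppose that $t=d_A(z,p)\geq\theta$. Translating along $A$ by $L$ in the
appropriate direction takes $p$ to a point $p'\in\Orb$ with
$$d(z,p')\leq d(z,A)+|t-L|+d(p,A).$$
Since $d(z,p)\leq d(z,p')+2$, we get from \eqref{eq:proj} that
$t\leq|t-L|+\theta+2$. For $L>\theta+2$, this implies \eqref{eq:half}.

If $p$ and $q$ are distinct near points, Theorem~\ref{thm:Green} gives a line
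$A=A(p,q)$ with $d_A(p,q)\geq3L/4$. By \eqref{eq:half}, the point $\pi_A(z)$ lies
between $\pi_A(p)$ and $\pi_A(q)$, at distance at least $L/5$ from each. Thus both
$[z,p]$ and $[z,q]$ pass within $\theta$ of $\pi_A(z)$. If their angle at $z$ is
at least $\pi/4$, comparison with the Euclidean plane shows that
$d(z,A)\leq\theta_1$, for a constant $\theta_1$ depending only on $\theta$.

Because $z$ is critical, it has two nearest points $p_+$ and $p_-$ whose
directions make an angle of at least $\pi/2$. From now on, let $A=A(p_+,p_-)$. The
direction to any other near point $p$ makes an angle of at least $\pi/4$ with one
of these two, say with the direction to $p_+$. Then both $A$ and $A(p,p_+)$ are
within $\theta_1$ of $z$. By the convexity of the distance to a line, an initial
part of $[z,p_+]$, of length at least $L/5-\theta-\theta_1$, stays within
$\theta+\theta_1$ of both. Hence $A(p,p_+)=A$. We conclude that
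\begin{equation}\label{eq:sides}
d(z,A)\leq\theta_1,\qquad d_A(z,p)\geq L/5\ \text{ for all near points } p.
\end{equation}
The near points are divided into two classes, according to the side of $\pi_A(z)$
on which they project. We give the class of $p_\pm$ the sign $\pm$.

\smallskip
{\em Step 2: The local model.} Let $b_\pm$ be the Busemann functions of the
corresponding ends of $A$, normalized to vanish at $z$. Let $y$ lie in the closed
ball $B(z,1)$, and let $p$ be a near point of sign $\pm$. By \eqref{eq:sides}, the
segment $[y,p]$ and the ray from $y$ to that end of $A$ both pass within a bounded
distance of $\pi_A(p)$, which is far from $y$. Therefore,
\begin{equation}\label{eq:grad}
\nabla d_p=\nabla b_\pm+o(1)\quad\text{on } B(z,1).
\end{equation}
Any point of $\Orb$ nearest to $y$ is near, and the points $p_\pm$ realize $f(z)$.
It follows that
$$f=f(z)+\min(b_+,b_-)+o(1)\quad\text{on } B(z,1).$$
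The smooth function
$$h=-\frac1\ell\log\bigl(e^{-\ell d_{p_+}}+e^{-\ell d_{p_-}}\bigr)$$
thus satisfies $h-f=o(1)$ on this ball. Its gradient is a convex combination of
the unit vectors $\nabla d_{p_\pm}$, and vanishes only at the midpoint of
$[p_+,p_-]$. The Hessian there is
$$\tfrac12\bigl(\operatorname{Hess}d_{p_+}+\operatorname{Hess}d_{p_-}\bigr)
-\ell\,\nabla d_{p_+}\otimes\nabla d_{p_+}.$$
It is negative along the segment and positive definite on the normal space. So the
midpoint is a non-degenerate critical point of index one.

The vector field $v=\nabla b_++\nabla b_-$ vanishes exactly on $A$. Away from $A$,
both functions $b_\pm$ have derivative $-|v|/2$ in the direction $-v/|v|$. Since
$z$ is critical, \eqref{eq:grad} gives $v(z)=o(1)$. The pairs $(A,z)$ with
$d(z,A)\leq\theta_1$ form a compact set modulo $\Gamma$, so we may assume that
$d(z,A)\leq1/100$.

The unique point of $A$ at which $b_+=b_-$ then lies within $1/50$ of $z$. By
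compactness again, there is a constant $c\in(0,1)$, independent of $z$ and $\ell$,
with the following property. At each point $y$ of the shell
$1/8\leq d(y,z)\leq1$, we have
$$|v(y)|\geq c\qquad\text{or}\qquad|b_+(y)-b_-(y)|\geq c.$$
In the first case, set $w=-v(y)/|v(y)|$. In the second case, suppose for instance
that $b_+(y)\leq b_-(y)-c$, and set $w=-\nabla b_+(y)$. In this case all the
points of $\Orb$ nearest to $y$ have sign $+$, and
$\nabla h(y)=\nabla b_+(y)+o(1)$. In both cases, \eqref{eq:grad} gives
\begin{equation}\label{eq:descent}
\langle\nabla h,w\rangle\leq-c/4,\qquad
\langle\nabla d_p,w\rangle\leq-c/4\ \text{ for all } p\in\Orb\text{ nearest to } y.
\end{equation}
In particular, the shell contains no critical points of $f$.

\smallskip
{\em Step 3: Patching.} We now work in $X/G$, where unit balls lift isometrically
to $X$. Choose a maximal set of critical points whose mutual distances exceed one.
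By Step 2, every critical point is within $1/8$ of a chosen point $z$. The balls
$B(z,1/2)$ are disjoint. On each of them, replace $f$ with
$$\chi h+(1-\chi)f=\min_p\bigl(\chi h+(1-\chi)d_p\bigr).$$
Here $\chi$ is a fixed radial cutoff function, equal to one on $B(z,1/4)$ and
supported in the interior of $B(z,1/2)$.

Call the resulting proper function $\varphi$. Near the base point it is still the
distance function. Elsewhere it is locally a minimum of finitely many smooth
functions. At every point other than the base point and the midpoints found above,
there is a vector along which all the functions realizing this minimum have
negative derivative. Outside the balls, this holds because $f$ has no critical
points there. On $B(z,1/4)$, it holds because $\varphi=h$. In between, it follows
from \eqref{eq:descent}, since the extra term $(h-f)\nabla\chi$ is $o(1)$.

This condition on a vector is open and convex. A partition of unity therefore
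gives a smooth vector field that satisfies it away from the base point and the
midpoints. As in \cite{GrSh}, we can then smooth $\varphi$ by convolution, outside
small neighborhoods of these points, while keeping its derivative along the vector
field negative. The result is a proper function whose low sublevel sets are balls,
and whose remaining critical points are non-degenerate of index one. Its regular
sublevel sets are one-handlebodies that exhaust $X/G$. They are orientable,
because $G$ preserves the orientation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:main}(d)]
The commensurability classes correspond to the unoriented primitive closed
geodesics in $M$, and there are infinitely many of these. This gives (A1), and
Lemma~\ref{lem:npc} gives (A2). Let $\gamma$ be non-trivial and
orientation-preserving. Compact orientable one-handlebodies embed in $S^4$, so
(B1) follows from Theorem~\ref{Thm:cover}.

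For a closed negatively curved manifold of dimension at least three, the outer
automorphism group of the fundamental group is finite \cite[5.4.A]{Gro}. Hence,
for a fixed $m$, the images of $\gamma^m$ under all automorphisms have bounded
translation length. By Theorem~\ref{thm:Green}, the least translation length of a
non-trivial element of $G_k$ tends to infinity with $k$. This gives (B2).
\end{proof}

\subsection{Comparison with connected sums}\label{sec:compare}
Let $\Sigma$ be a homotopy four-sphere such that the complement of an open ball in
$\Sigma$ does not embed in $S^4$. If $M$ is as in Theorem~\ref{Thm:main}, then its
universal cover is small, whereas that of $M\#\Sigma$ is large. Thus $M\#\Sigma$
is exotic. This observation alone does not distinguish two such connected sums
from each other.

When $\Int E_\infty$ is small, the smooth structures on $M$ given by
Proposition~\ref{prop:small} are of a different kind. By
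Corollary~\ref{cor:lines} their universal covers are small, so none of them has a
summand $\Sigma$ as above.

In the small case, only (A1) and (A2) are used. In the large case, we need an
infinite normal subgroup with a small cover. For a closed irreducible quotient of
$\mathbb{H}^2\times\mathbb{H}^2$, every infinite normal subgroup has finite index,
by Margulis's normal subgroup theorem. Condition (B1) then fails, and
Theorem~\ref{thm:criterion} does not apply to these manifolds.

\begin{thebibliography}{99}

\bibitem{AP} A.~Akhmedov and B.~D.~Park, {\em Homotopy four-spheres, projective
planes, and circle surgery}, arXiv:2612.08655.

\bibitem{Can} R.~D.~Canary, {\em Marden's tameness conjecture: history and
applications}, in Geometry, analysis and topology of discrete groups, Adv. Lect.
Math. 6, International Press, 2008, 137--162.

\bibitem{Cond} {\em Conditional consequences of the proposed exotic four-spheres
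for four-manifolds and solenoids}, arXiv:2612.09805.

\bibitem{DHHRS} M.~Davis, K.~Hayden, J.~Huang, D.~Ruberman and N.~Sunukjian,
{\em Exotic aspherical 4-manifolds}, arXiv:2411.19400.

\bibitem{Del} T.~Delzant, {\em Sous-groupes distingu\'es et quotients des groupes
hyperboliques}, Duke Math. J. 83 (1996), 661--682.

\bibitem{FJ} F.~T.~Farrell and L.~E.~Jones, {\em Nonuniform hyperbolic lattices
and exotic smooth structures}, J. Differential Geom. 38 (1993), 235--261.

\bibitem{FS} R.~Fintushel and R.~J.~Stern, {\em Knots, links, and 4-manifolds},
Invent. Math. 134 (1998), 363--400.

\bibitem{FQ} M.~H.~Freedman and F.~Quinn, {\em Topology of 4-manifolds},
Princeton University Press, 1990.

\bibitem{Glu} H.~Gluck, {\em The embedding of two-spheres in the four-sphere},
Trans. Amer. Math. Soc. 104 (1962), 308--333.

\bibitem{GS} R.~E.~Gompf and A.~I.~Stipsicz, {\em 4-manifolds and Kirby calculus},
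Grad. Stud. Math. 20, Amer. Math. Soc., 1999.

\bibitem{Gro} M.~Gromov, {\em Hyperbolic groups}, in Essays in group theory, MSRI
Publ. 8, Springer, 1987, 75--263.

\bibitem{GrSh} K.~Grove and K.~Shiohama, {\em A generalized sphere theorem}, Ann.
of Math. 106 (1977), 201--211.

\bibitem{HS} G.~Hiss and A.~Szczepa\'nski, {\em On torsion free crystallographic
groups}, J. Pure Appl. Algebra 74 (1991), 39--56.

\bibitem{Niu} W.~Niu, {\em Exotic Brunnian links in the 4-sphere},
arXiv:2612.24128.

\bibitem{Ol} A.~Yu.~Ol'shanskii, {\em On residualing homomorphisms and
$G$-subgroups of hyperbolic groups}, Internat. J. Algebra Comput. 3 (1993),
365--409.

\bibitem{O1} OpenAI, {\em Exotic four-spheres detected by Khovanov homology},
preprint, December 4, 2026.

\bibitem{O2} OpenAI, preprint on two-knots, December 4, 2026; cited here through
\cite{Niu}, where it is reference 24.

\bibitem{Sha} P.~B.~Shalen, {\em Three-manifolds and Baumslag--Solitar groups},
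Topology Appl. 110 (2001), 113--118.

\end{thebibliography}
\end{document}
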